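\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\sG}{\mathsf G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
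\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Gamma-convergence in the Kramers limit\\ for arbitrary energy landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small-noise limit of the energy-dissipation functional of the Fokker--Planck equation. Peletier and Schlottke found its $\Gamma$-limit for a one-dimensional potential with two convex wells. We treat every confining $C^2$ potential in every dimension, every exponentially long time scale, and every tight family of initial data. Along a subsequence, the functional $\Gamma$-converges to the rate functional of a finite Markov chain plus an explicit initial-layer cost. No non-degeneracy or energy bound is assumed, and the drift need not be a gradient.

For gradient drifts we determine which chains occur: exactly those that satisfy extended detailed balance. The limit is again a gradient system if and only if the chain has no one-way jump. Subsequences cannot be avoided in general. They are not needed for two dominant wells of unequal height, nor for the Morse landscapes of Landim, Lee and Seo.
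\end{abstract}

\noindent\textbf{Keywords.} Kramers problem, metastability, $\Gamma$-convergence, gradient system, extended detailed balance.

\section{Introduction}

\subsection{Diffusion in an arbitrary landscape}

This paper concerns the small-noise behaviour of the equation
\begin{equation}\label{eq:FP}
\partial_t\rho_\e=\tau_\e\dv\bigl(\e\nabla\rho_\e-a_\e\rho_\e\bigr)\qquad\text{on }Q_T:=[0,T]\times\R^d .
\end{equation}
It governs the law of the diffusion $X$ with generator
\[
L_\e:=\tau_\e\bigl(\e\Delta+a_\e\cdot\nabla\bigr).
\]
The guiding example is $a_\e=-\nabla V$. The particle then lingers in the wells of $V$. Before the speed-up by $\tau_\e$, it needs a time of about $e^{h/\e}$ to cross a barrier of height $h$, so $\tau_\e$ decides which crossings are observed. We ask only that $\tau_\e$ is exponentially large and that the drift is confining.

\begin{assumption}\label{ass}\leavevmode
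\begin{enumerate}
\item \emph{Time scale:} $H:=\liminf_{\e\to0}\e\log\tau_\e\in(0,\infty]$.
\item \emph{Confinement:} the fields $a_\e$ are locally Lipschitz, and locally bounded uniformly in $\e$. There are a compact set $K$, a constant $C_0$, and $0\le W\in C^2(\R^d)$ with $W\to\infty$ at infinity, such that for small $\e$
\[
\e\Delta W+a_\e\cdot\nabla W\le C_0\e-\one_{K^c}.
\]
\end{enumerate}
\end{assumption}

By the \emph{gradient case} we mean that $a_\e=-\nabla V$, where $V\in C^2(\R^d)$ tends to infinity at infinity and satisfies $|\nabla V|\ge c>0$ and $\Delta V\le C|\nabla V|^2$ outside a compact set. Part 2 then holds with $W$ a multiple of $V-\min V$. Such a $V$ grows at least linearly, so the Gibbs probability measure $\gamma_\e\propto e^{-V/\e}\dd x$ exists. Inside the compact set, $V$ is unrestricted.

\subsection{Gradient systems and the functional $\cI_\e$}

Let $\CE$ be the set of pairs $(\rho,j)$ with $\partial_t\rho+\dv j=0$. Solutions of \eqref{eq:FP} are the zeros of
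\begin{equation}\label{eq:Iformal}
\cI_\e(\rho,j)=\frac1{2\e\tau_\e}\int_{Q_T}\frac{|j-J_\e^\rho|^2}{\rho},\qquad J_\e^\rho:=\tau_\e(a_\e\rho-\e\nabla\rho);
\end{equation}
see Section~\ref{ss:CE} for precise definitions. In the gradient case, expanding the square gives
\[
\cI_\e(\rho,j)=E_\e(\rho_T)-E_\e(\rho_0)+\int_{Q_T}\Bigl[\frac{|j|^2}{2\e\tau_\e\rho}+\frac{\e\tau_\e}2\Bigl|\nabla\log\frac{\dd\rho}{\dd\gamma_\e}\Bigr|^2\rho\Bigr],
\]
where $E_\e$ is the relative entropy with respect to $\gamma_\e$. Thus $\cI_\e$ is the energy-dissipation functional of the Wasserstein gradient structure of \eqref{eq:FP}. We want to know what becomes of this structure as $\e\to0$.

\subsection{What is known in the Kramers limit}

For two wells of equal depth and a one-dimensional reaction coordinate, the Wasserstein structure converges to a gradient structure of cosh type \cite{AMPSV,LMPR,PSchlichting}. Peletier and Schlottke \cite{PS} discovered that for unequal wells the limit of $\cI_\e$ still exists but is no longer of gradient type. Their theorem is the starting point of this paper. It assumes $d=1$, two uniformly convex wells, a non-degenerate saddle, $\tau_\e$ equal to the Kramers time, and initial data that concentrate on the two minima and satisfy $E_\e(\rho_\e(0))\le C/\e$.

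In higher dimensions, the convergence of \emph{solutions} was proved in \cite{ET,ST}. Landim, Lee and Seo \cite{LLS1,LLS2} extended it to all time scales, for Morse potentials in which the orbits leaving a saddle end in minima. In that setting Landim, Lee and Mariani \cite{LLM} obtained the $\Gamma$-expansion of the \emph{static} Donsker--Varadhan functional. Kim and Seo \cite{KS} treat the static functional for non-reversible diffusions. They assume the metastable hierarchy as a hypothesis, and describe its construction without an explicit invariant measure as a central open problem.

\subsection{Main result}

Let $\cX$ be the space of non-negative measures $\rho=\rho_t(\dd x)\dd t$ on $Q_T$ with each $\rho_t$ a probability measure, equipped with the narrow topology.

\begin{theorem}[Main result]\label{th:main}
Under Assumption~\ref{ass}, every sequence $\e\to0$ has a subsequence with a \emph{limit chain}. This consists of probability measures $\nu_1,\dots,\nu_n$ with disjoint compact supports (the \emph{states}) and rates $r_{ik}\in[0,\infty)$, $i\ne k$, and it has the following property.

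Let $T>0$ and let $(\mu_\e)$ be any tight family of probability measures. Along a further subsequence the following hold, with $\cI_0$ given by \eqref{eq:I0}.
\begin{enumerate}
\item \emph{Compactness.} If $(\rho_\e,j_\e)\in\CE$, $\rho_\e(0)=\mu_\e$ and $\sup_\e\cI_\e(\rho_\e,j_\e)<\infty$, then $(\rho_\e)$ is relatively compact in $\cX$.
\item \emph{Lower bound.} If $(\rho_\e,j_\e)\in\CE$, $\rho_\e(0)=\mu_\e$ and $\rho_\e\to\rho$ in $\cX$, then $\liminf\cI_\e(\rho_\e,j_\e)\ge\cI_0(\rho)$.
\item \emph{Recovery sequence.} If $\cI_0(\rho)<\infty$, there are $(\rho_\e,j_\e)\in\CE$ with $\rho_\e(0)=\mu_\e$, $\rho_\e\to\rho$ in $\cX$ and $\cI_\e(\rho_\e,j_\e)\to\cI_0(\rho)$.
\end{enumerate}
No further subsequence is needed for \emph{well-prepared} data, that is, if $\mu_\e\rightharpoonup\sum_iz_i^\circ\nu_i$.
\end{theorem}

If $\mu_\e$ and $\rho_\e$ converge, then by the continuity equation $j_\e$ converges when tested against gradients. This is the convergence used in \cite{PS}.

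The rates are given by a version of Kramers' rule. Suppose $n\ge2$, pick any $m_i\in\supp\nu_i$, and let $B_y$ be the closed ball of radius $\e^2$ about $y$. Let $\sigma_i$ be the hitting time of $\bigcup_{k\ne i}B_{m_k}$. Then
\begin{equation}\label{eq:rates}
r_{ik}=\lim_{\e\to0}\frac{\P_{m_i}(X_{\sigma_i}\in B_{m_k})}{\E_{m_i}\sigma_i}.
\end{equation}

\subsection{The limiting functional $\cI_0$}

Let $\Sigma\subset\R^n$ be the probability simplex. Let $h_i^\e(x)$ be the probability that $X$, started at $x$, hits $B_{m_i}$ first among the $n$ balls. The further subsequence in Theorem~\ref{th:main} is any one along which the push-forward of $\mu_\e$ under $h^\e:\R^d\to\Sigma$ converges. Call the limit $\beta$. The \emph{initial-layer cost} is
\[
\cB(z):=\sup_{f\in\R^n}\Bigl\{f\cdot z-\int_\Sigma\log\Bigl(\sum_ip_ie^{f_i}\Bigr)\beta(\dd p)\Bigr\}.
\]
For well-prepared data $\beta=\sum_iz_i^\circ\delta_{e_i}$, so $\cB$ is zero at $z^\circ$ and infinite elsewhere. If $\beta=\delta_p$, then $\cB$ is the relative entropy with respect to $p$.

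For $q,b\ge0$ put $S(q|b):=q\log(q/b)-q+b$, with $S(0|b)=b$ and $S(q|0)=\infty$ for $q>0$. Define
\[
\sL(z,v):=2\min\Bigl\{\sum_{i\ne k}S(q_{ik}|r_{ik}z_i):\ q\ge0,\ v_i=\sum_{k\ne i}(q_{ki}-q_{ik})\Bigr\}.
\]
If $\rho_t=\sum_iz_i(t)\nu_i$ for almost all $t$, with $z:[0,T]\to\Sigma$ absolutely continuous, set
\begin{equation}\label{eq:I0}
\cI_0(\rho):=2\cB(z(0))+\int_0^T\sL(z,\dot z)\,\dd t .
\end{equation}
For all other $\rho$ set $\cI_0(\rho):=\infty$. Write $\sG$ for the generator, $(\sG v)_i=\sum_kr_{ik}(v_k-v_i)$. The only zero of $\cI_0$ is given by $z(t)=\bar p\,e^{t\sG}$, where $\bar p$ is the mean of $\beta$.

Following \cite{MPR}, we say that $\cI_0$ \emph{defines a gradient system} if, for $z$ in the interior of $\Sigma$,
\begin{equation}\label{eq:GS}
\sL(z,v)=\sR(z,v)+\sR^*(z,-\mathrm D\sE(z))+\mathrm D\sE(z)\cdot v
\end{equation}
with $\sE\in C^1$, $\sR(z,\cdot)$ convex, and $\sR(z,v)\ge\sR(z,0)=0$. The rates satisfy \emph{extended detailed balance} if there are levels $\ell_i\in\{1,\dots,n\}$ and weights $\omega_i>0$ such that
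\begin{equation}\label{eq:EDB}
\omega_ir_{ik}=\omega_kr_{ki}\quad\text{if }\ell_i=\ell_k,\qquad r_{ik}=0\quad\text{if }\ell_i<\ell_k .
\end{equation}
Finally, the \emph{depth} $D(y)$ of a point $y$ is the infimum of $\max V-V(y)$ over paths from $y$ to a point where $V<V(y)$. At global minimizers $D=\infty$.

\begin{theorem}[The gradient case]\label{th:grad}
In the gradient case every limit chain has the following properties.
\begin{enumerate}
\item Each $\nu_i$ is the limit of $\gamma_\e$ conditioned on a small neighbourhood of $\supp\nu_i$, and $D\ge H$ on $\supp\nu_i$.
\item The rates satisfy extended detailed balance.
\item $\cI_0$ defines a gradient system if and only if there is no pair with $r_{ik}>0=r_{ki}$.
\end{enumerate}
Conversely, if $d\ge3$, every family of rates satisfying \eqref{eq:EDB} belongs to the limit chain of some $V\in C^\infty(\R^d)$, with $\tau_\e=e^{1/\e}$.
\end{theorem}

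\begin{corollary}[Convergence without subsequences]\label{cor}
In the following gradient cases the limit chain is unique. Hence, for well-prepared data, Theorem~\ref{th:main} holds for the whole family $\e\to0$.
\begin{enumerate}
\item $V$ has a unique global minimizer $x_b$, and a point $x_a\ne x_b$ with $D(x_a)>\sup_{y\ne x_a,x_b}D(y)$. The scale $\tau_\e$ is asymptotic to the mean time that the unaccelerated diffusion needs to go from $x_a$ to $B_{x_b}$. Then, for $\rho_t=z(t)\delta_{x_a}+(1-z(t))\delta_{x_b}$ with $z(0)=z^\circ$,
\[
\cI_0(\rho)=2\int_0^TS(-\dot z|z)\,\dd t .
\]
\item $V$ satisfies the hypotheses of \cite{LLS2}, recalled in Section~\ref{ss:unique}, and $\tau_\e$ is any of the critical time scales found there. The limit chain is then the explicit chain of \cite{LLS2}.
\end{enumerate}
\end{corollary}

Part 1 contains the $\Gamma$-convergence theorem of \cite{PS}, now in any dimension and without convexity, non-degeneracy or an energy bound. The two types of landscape that \cite{PS} exhibits as failures of that theorem are covered by Theorem~\ref{th:main}; they simply have more states.

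\subsection{Discussion}

\subsubsection{Sharpness and limitations}

Section~\ref{ss:counter} shows that three natural strengthenings of Theorem~\ref{th:main} are false.
\begin{enumerate}
\item The subsequence cannot be dropped, even for two wells in one dimension.
\item If $\e\log\tau_\e\to0$, there need not be a limit with finitely many states.
\item If $d\ge2$, bounded $\cI_\e$ does not make $j_\e$ compact in the sense of distributions.
\end{enumerate}
In view of the third point we follow $j_\e$ only through its divergence. We do not identify the $\Gamma$-limit in a topology that also sees circulations. Nor do we evaluate \eqref{eq:rates} in closed form for general drifts.

\subsubsection{Connection to large deviations and metastability}

The functionals $\frac12\cI_\e$ and $\frac12\cI_0$ are the rate functionals for many independent copies of the diffusion \cite{DG} and of the chain. Mariani \cite{Mariani} and Kraaij \cite{Kraaij} showed in general settings that convergence of processes leads to $\Gamma$-convergence of such functionals, and Sections~\ref{s:lower} and~\ref{s:upper} follow this principle. Our main new step is to obtain the convergence of the process with no information on the landscape (Section~\ref{s:chain}). It gives resolvent convergence of the type assumed in \cite{KS}, at each exponential scale and along subsequences, without using the invariant measure.

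\subsubsection{Connection to chemical reactions}

Gorban and Yablonsky \cite{GY} introduced extended detailed balance to characterize limits of reaction networks with detailed balance; \eqref{eq:EDB} is its form for linear reactions. By Theorem~\ref{th:grad}, diffusion in a fixed landscape produces all these linear networks and no others.

\subsection{Notation}

\begin{center}\small
\begin{tabular}{ll}
$B(y,r)$, $B_y$ & open ball of radius $r$; closed ball of radius $\e^2$\\
$\sigma(M)$ & hitting time of $\bigcup_{m\in M}B_m$, for a finite set $M$\\
$\nu(\phi)$, $\langle\phi,\rho\rangle$ & integrals over $\R^d$ and over $Q_T$\\
$R_\lambda\phi(x)$ & the resolvent $\E_x\int_0^\infty e^{-\lambda t}\phi(X_t)\,\dd t$\\
$W_\e$, $K'$ & $W/\tau_\e$; the closed $1$-neighbourhood of $K$\\
$f_\e\approx g_\e$ & $|f_\e-g_\e|\le\delta_\e+CW_\e$ on $\R^d$, for some numbers $\delta_\e\to0$
\end{tabular}
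\end{center}
Constants $C$ do not depend on $\e$, and subsequences are not relabelled.

\section{Elements of the proofs}

\emph{Selecting the states.} We never locate wells or saddles. A radial barrier function shows that the process reaches a fine net of $K$ in negligible time. We then delete points from which the rest of the net is reached in negligible time. The remaining points label the states. Small balls with elliptic regularity were used in \cite{BEGK}, and the elimination of fast states is familiar for finite chains \cite{LX}.

\emph{Resolvents.} A bounded function $F$ with bounded $L_\e F$ is almost determined by its values at these points. Dynkin's formula turns the resolvent equation into a linear system for those values. That resolvent convergence encodes metastability is an idea of Landim, Marcondes and Seo \cite{LMS}.

\emph{Duality.} For fixed initial data, the convex conjugate of $\frac12\cI_\e$ is a Feynman--Kac expectation. Its convergence gives compactness and both bounds. This replaces the logarithmic Sobolev inequalities and the one-dimensional change of variables of \cite{PS}.

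\emph{The role of the gradient.} The form $a_\e=-\nabla V$ enters only in Sections~\ref{s:grad} and~\ref{s:examples}, through the symmetry of $L_\e$ in $L^2(\gamma_\e)$.

\section{Rigorous setup}

\subsection{Preliminary remarks}

For each small $\e$, the process $X$ is a non-explosive, positive recurrent diffusion. We use the following standard facts \cite{Khasminskii,GT,Friedman}. For bounded Borel $\phi$, the function $F=R_\lambda\phi$ lies in $W^{2,p}_{\rm loc}$ and solves $\lambda F-L_\e F=\phi$; it is $C^2$ if $\phi$ is smooth. The function $\E_x\sigma(M)$ is locally bounded and solves $L_\e g=-1$ outside the target balls. Feynman--Kac expectations with smooth data solve the backward equation classically. In the gradient case $R_\lambda$ is the resolvent of the Dirichlet form $\e\tau_\e\int|\nabla F|^2\dd\gamma_\e$.

Assumption~\ref{ass} says that $L_\e W_\e\le C_0\e-\one_{K^c}$. Hence, for integrable stopping times $\sigma$,
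\begin{equation}\label{eq:Lyap}
\E_xW_\e(X_\sigma)+\E_x\int_0^\sigma\one_{K^c}(X_t)\,\dd t\le W_\e(x)+C_0\e\,\E_x\sigma .
\end{equation}
In particular, for small $\e$ the mean time to reach $K$ is at most $2W_\e(x)$. Note also that $W_\e\to0$ locally uniformly.

In the variable $(x-y)/\e$ the operator $L_\e$ becomes $(\tau_\e/\e)(\Delta+a_\e\cdot\nabla)$. The interior $W^{2,p}$ estimate therefore gives, for $y$ in a fixed compact set,
\begin{equation}\label{eq:level}
\e\sup_{B_y}|\nabla F|+\frac1\e\operatorname*{osc}_{B_y}F\le C\sup_{B(y,\e)}\bigl(|F|+|L_\e F|\bigr).
\end{equation}

\subsection{The continuity equation and the functional}\label{ss:CE}

\begin{definition}
A pair $(\rho,j)$ belongs to $\CE$ if $t\mapsto\rho_t$ is a narrowly continuous curve of probability measures, $j=j_t\,\dd t$ is a locally finite $\R^d$-valued measure on $Q_T$, and
\[
\rho_T(\varphi_T)-\rho_0(\varphi_0)=\langle\partial_t\varphi,\rho\rangle+\langle\nabla\varphi,j\rangle\qquad\text{for all }\varphi\in C^1_c(Q_T).
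\]
As in \cite{PS}, we give \eqref{eq:Iformal} its meaning by duality:
\[
\cI_\e(\rho,j):=\sup_{b\in C_c^{0,1}(Q_T;\R^d)}\Bigl\{\langle b,j\rangle-\tau_\e\bigl\langle\e\dv b+a_\e\cdot b+\tfrac\e2|b|^2,\rho\bigr\rangle\Bigr\}.
\]
\end{definition}

For $\phi\in C_c^\infty(Q_T)$, which need not vanish at $t=0$ or $t=T$, let
\[
u_\e^\phi(t,x):=\E\Bigl[\exp\int_t^T\phi(s,X_s)\,\dd s\Bigm|X_t=x\Bigr],\qquad
\Lambda_\e(\phi):=\int\log u_\e^\phi(0,x)\,\mu_\e(\dd x).
\]

\begin{lemma}[Variational formula]\label{l:var}
$\Lambda_\e(\phi)=\max\bigl\{\langle\phi,\rho\rangle-\tfrac12\cI_\e(\rho,j):(\rho,j)\in\CE,\ \rho_0=\mu_\e\bigr\}$.
\end{lemma}

\begin{proof}
Here $\e$ is fixed. The function $u=u_\e^\phi$ lies between two positive constants and solves $(\partial_t+L_\e+\phi)u=0$ with $u_T=1$.

\emph{Step 1: Upper bound.} Let $v\in C^{1,2}(Q_T)$ be positive, and constant outside a compact set. The choice $b=2\nabla\log v$ and the continuity equation give
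\[
\tfrac12\cI_\e(\rho,j)\ge\rho_T(\log v_T)-\mu_\e(\log v_0)-\Bigl\langle\frac{(\partial_t+L_\e)v}v,\rho\Bigr\rangle .
\]
Take $v=\Phi(u+\delta W)$, where $\Phi$ is smooth, concave, non-decreasing, eventually constant, and equal to the identity on $[0,\sup u+1]$. By concavity,
\[
(\partial_t+L_\e)v\le\Phi'(u+\delta W)\,(-\phi u+\delta C_0\e\tau_\e).
\]
As $\delta\to0$, dominated convergence yields $\frac12\cI_\e(\rho,j)\ge\langle\phi,\rho\rangle-\Lambda_\e(\phi)$.

\emph{Step 2: Attainment.} Put $f=\log u$. Start $X$ from $\mu_\e$ and weight its law by $u(0,X_0)^{-1}\exp\int_0^T\phi(t,X_t)\,\dd t$. By Girsanov's theorem the new process has generator $L_\e+2\e\tau_\e\nabla f\cdot\nabla$, and it still starts from $\mu_\e$. Let $\rho_t$ be its marginals and set $j=J_\e^\rho+2\e\tau_\e\rho\nabla f$. By Lemma~\ref{l:W11} this flux is locally integrable, so $(\rho,j)\in\CE$. Completing the square gives $\frac12\cI_\e(\rho,j)\le\e\tau_\e\langle|\nabla f|^2,\rho\rangle$.

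Now $\partial_tf+L_\e f+\e\tau_\e|\nabla f|^2=-\phi$, and $f$ is bounded. It\^o's formula for the new process, with localization, gives $\e\tau_\e\langle|\nabla f|^2,\rho\rangle=\langle\phi,\rho\rangle-\Lambda_\e(\phi)$.
\end{proof}

\section{Reduction to a Markov chain}\label{s:chain}

\subsection{Selecting the states}

\begin{lemma}\label{l:access}
There is $\eta\in(0,\frac12]$ such that
\[
\sup_{y\in K'}\sup_{x\in\R^d}\E_x\int_0^{\sigma(\{y\})}\one_{B(y,\eta)}(X_t)\,\dd t\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $A$ bound all $|a_\e|$ on the $2$-neighbourhood of $K$, and choose $\eta\le\frac12$ with $A\eta<H$. Take a non-increasing $C^1$ function $k:[0,\infty)\to[0,1]$ with $k'=-1$ on $[0,\eta]$ and $k=0$ on $[2\eta,\infty)$. For $r=|x-y|\ge\e^2$ set
\[
\Psi(x):=N\int_{\e^2}^rs^{1-d}e^{-As/\e}k(s)\,\dd s,\qquad N:=\frac{e^{A\eta/\e}}{\e\tau_\e}.
\]
Since $\Psi$ is non-decreasing in $r$ and constant for $r\ge2\eta$,
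\[
L_\e\Psi\le\tau_\e\Bigl(\e\Psi_{rr}+\e\frac{d-1}r\Psi_r+A\Psi_r\Bigr)=\e\tau_\e Nr^{1-d}e^{-Ar/\e}k'(r)\le-\one_{\{r<\eta\}}.
\]
By Dynkin's formula the expectation is at most $\sup\Psi\le N\e^{2-2d}$, which tends to zero.
\end{proof}

Let $M=\{m_1,\dots,m_n\}\subset K$. Put $\sigma_i:=\sigma(M\setminus\{m_i\})$ if $n\ge2$, and $\sigma_1:=1$ if $n=1$. Write $t_i^\e:=\E_{m_i}\sigma_i$.

\begin{definition}
The set $M$ is \emph{attracting} if $\sup_{x\in K}\E_x\sigma(M)\to0$. It is \emph{separated} if $\liminf t_i^\e>0$ for every $i$.
\end{definition}

If $M$ is attracting, then stopping first in $K$ shows that $\E_\cdot\,\sigma(M)\approx0$.

\begin{lemma}\label{l:select}
Every sequence $\e\to0$ has a subsequence along which some set $M$ is both attracting and separated.
\end{lemma}

\begin{proof}
Start with a finite $M\subset K$ such that the balls $B(m,\eta)$, $m\in M$, cover $K$. For $\sigma=\sigma(M)\wedge t$, Lemma~\ref{l:access} bounds the time spent in $K$, and \eqref{eq:Lyap} bounds the time spent outside. Hence
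\[
\E_x\sigma\le o(1)+W_\e(x)+C_0\e\,\E_x\sigma
\]
uniformly in $t$, and $M$ is attracting.

Suppose that an attracting set $M$ is not separated. Then $n\ge2$, and $t_i^\e\to0$ along a subsequence for some $i$. Let $g(x)=\E_x\sigma_i$ and $g^*=\sup_{K'}g<\infty$. The strong Markov property at $\sigma(M)$ and \eqref{eq:level} give
\[
g^*\le\sup_{x\in K'}\E_x\sigma(M)+\sup_{B_{m_i}}g\le o(1)+t_i^\e+C\e(g^*+1).
\]
So $g^*\to0$, and $M\setminus\{m_i\}$ is attracting. This deletion can be repeated only finitely often.
\end{proof}

Fix such a subsequence and such a set $M$. Define $h_i^\e(x):=\P_x(X_{\sigma(M)}\in B_{m_i})$ and
\[
r_{ik}^\e:=\frac{\P_{m_i}(X_{\sigma_i}\in B_{m_k})}{t_i^\e},\qquad
\nu_i^\e(\phi):=\frac1{t_i^\e}\,\E_{m_i}\int_0^{\sigma_i}\phi(X_t)\,\dd t .
\]
The $r_{ik}^\e$ are bounded, and \eqref{eq:Lyap} gives $\nu_i^\e(K^c)\to0$. After passing to a subsequence, $r_{ik}^\e\to r_{ik}$ and $\nu_i^\e\rightharpoonup\nu_i$ with $\supp\nu_i\subset K$. \emph{This defines the limit chain.} We write $\nu^\e(\phi)$ and $\nu(\phi)$ for the vectors of integrals.

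\subsection{Convergence of the resolvent}

If $|F|+|L_\e F|\le C$ on $\R^d$, then Dynkin's formula at $\sigma(M)$ and \eqref{eq:level} give
\begin{equation}\label{eq:interp}
F\approx\sum_ih_i^\e\,F(m_i).
\end{equation}

\begin{proposition}\label{p:res}
We have $\nu_i^\e(1-h_i^\e)\to0$. For each $\lambda>0$, uniformly over Borel functions with $|\phi|\le1$,
\[
R_\lambda\phi\approx h^\e\cdot(\lambda-\sG)^{-1}\nu^\e(\phi).
\]
\end{proposition}

\begin{proof}
For the first claim we may assume $n\ge2$. By the Markov property, $t_i^\e\nu_i^\e(1-h_i^\e)$ is the expected measure of the set of times $t<\sigma_i$ after which the first ball hit is not $B_{m_i}$. Fix $s>0$. For such a time $t$, either $t\ge\sigma_i-s$, or the path started at time $t$ avoids all the balls for a time $s$. Therefore
\[
\nu_i^\e(1-h_i^\e)\le\frac s{t_i^\e}+\nu_i^\e(K^c)+\frac1s\sup_{x\in K}\E_x\sigma(M).
\]
Let $\e\to0$ and then $s\to0$.

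Now put $F=R_\lambda\phi$ and $v_i=F(m_i)$. Then $|F|\le1/\lambda$ and $|L_\e F|\le2$. By \eqref{eq:interp}, the first claim and $\nu_i^\e(K^c)\to0$, we have $\nu_i^\e(F)=v_i+o(1)$. Dynkin's formula from $m_i$ up to $\sigma_i$ gives
\[
\nu_i^\e(\lambda F-\phi)=\frac{\E_{m_i}F(X_{\sigma_i})-v_i}{t_i^\e}=\sum_{k\ne i}r_{ik}^\e(v_k-v_i)+o(1).
\]
For $n\ge2$ the last equality is \eqref{eq:level}. For $n=1$ it follows from \eqref{eq:interp} and \eqref{eq:Lyap}. Thus $(\lambda-\sG)v=\nu^\e(\phi)+o(1)$, and we insert this into \eqref{eq:interp}.
\end{proof}

Apply the proposition to $F_i^\e:=R_1\bigl[h^\e\cdot(1-\sG)e_i\bigr]$. Since $\nu_k^\e(h^\e)\to e_k$, we find
\begin{equation}\label{eq:Fi}
F_i^\e\approx h_i^\e,\qquad|F_i^\e|+|L_\e F_i^\e|\le C .
\end{equation}

\subsection{The states are disjoint}

Let $U_i:=\{x:\dist(x,\supp\nu_i)<\eta/2\}$.

\begin{lemma}\label{l:stable}
$h_i^\e\to1$ uniformly on $U_i$. In particular the sets $U_i$ are disjoint.
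\end{lemma}

\begin{proof}
Assume $n\ge2$. It suffices to show that $h_i^\e(x_\e)\to1$ along any subsequence with $U_i\ni x_\e\to x$. The ball $O=B(x,3\eta/4)$ satisfies $\nu_i(O)>0$, and $O\subset B(x_\e,\eta)$ for small $\e$. Put
\[
g(y):=\E_y\int_0^{\sigma_i}\one_O(X_t)\,\dd t,\qquad g^*:=\sup_{\R^d}g\le\sup_{y\in\overline O}\E_y\sigma_i<\infty .
\]
Then $g^*\ge t_i^\e\nu_i^\e(O)$, which is bounded away from zero.

By Lemma~\ref{l:access} and the strong Markov property at $\sigma(\{x_\e\})$, we have $g^*\le o(1)+\sup_{B_{x_\e}}g$. Stopping at $\sigma(M)$ instead gives $g(y)\le\E_y\sigma(M)+h_i^\e(y)g^*$. Together these yield
\[
g^*\Bigl(1-\sup_{B_{x_\e}}h_i^\e\Bigr)\le o(1),
\]
so $\sup_{B_{x_\e}}h_i^\e\to1$. By \eqref{eq:Fi} and \eqref{eq:level}, the oscillation of $h_i^\e$ on $B_{x_\e}$ tends to zero.
\end{proof}

It follows that well-prepared data give $\beta=\sum_iz_i^\circ\delta_{e_i}$. The next lemma proves \eqref{eq:rates}, and shows that $\beta$ does not depend on the choice of the points $m_i$.

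\begin{lemma}\label{l:choice}
Let $m_i'\in\supp\nu_i$. Then $M'=\{m_1',\dots,m_n'\}$ is attracting and separated. It yields the same $\nu_i$ and $r_{ik}$, and its hitting probabilities satisfy $h'^\e\approx h^\e$.
\end{lemma}

\begin{proof}
Choose $0\le\phi_i\in C_c(B(m_i',\eta/2))$ with $\nu_i(\phi_i)=1$, and let $F=R_1(\sum_i\phi_i-1)$. By Proposition~\ref{p:res}, $F\approx0$. As $F$ is bounded, also $|F|\le o(1)+C\one_{K^c}$. We have $L_\e F=1+F-\sum_i\phi_i$. For $x\in K$ and $\sigma=\sigma(M')\wedge t$, Dynkin's formula gives
\[
\E_x\sigma=\E_xF(X_\sigma)-F(x)+\E_x\int_0^\sigma\Bigl(\sum_i\phi_i-F\Bigr)(X_s)\,\dd s\le o(1)+o(1)\,\E_x\sigma,
\]
by Lemma~\ref{l:access} and \eqref{eq:Lyap}. So $M'$ is attracting.

The function $F_i^\e$ tends to $1$ at $m_i'$ and to $0$ on $B_{m_k'}$ for $k\ne i$, while $L_\e F_i^\e$ is bounded. By Dynkin's formula, $M'$ is separated. Applying \eqref{eq:interp} for $M'$ to $F_i^\e$ gives $h'^\e_i\approx h_i^\e$.

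Let $(\nu',\sG')$ be any limit point of the data of $M'$. Proposition~\ref{p:res}, applied to both sets and evaluated at the points $m_i'$, gives $(\lambda-\sG')^{-1}\nu'(\phi)=(\lambda-\sG)^{-1}\nu(\phi)$ for all $\phi\in C_b$ and $\lambda>0$. Multiplying by $\lambda$ and letting $\lambda\to\infty$ shows that $\nu'=\nu$. The $\nu_i$ are linearly independent, so $\sG'=\sG$.
\end{proof}

\subsection{Convergence of the Feynman--Kac functional}

For $\phi\in C_c^\infty(Q_T)$ let $w=w^\phi:[0,T]\to(0,\infty)^n$ solve
\begin{equation}\label{eq:w}
\dot w_i+(\sG w)_i+\nu_i(\phi_t)w_i=0,\qquad w_i(T)=1 .
\end{equation}

\begin{proposition}\label{p:FK}
$u_\e^\phi(0,\cdot)-h^\e\cdot w(0)\to0$ locally uniformly. Consequently
\[
\Lambda_\e(\phi)\longrightarrow\Lambda_0(\phi):=\int_\Sigma\log\bigl(p\cdot w^\phi(0)\bigr)\,\beta(\dd p).
\]
\end{proposition}

\begin{proof}
Choose $\chi_i\in C_c^\infty(U_i)$ equal to $1$ on an open neighbourhood $U_i'$ of $\supp\nu_i$, and let $U'=\bigcup_iU_i'$. Define
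\[
g(t,x):=\sum_iw_i(t)\chi_i(x),\qquad\psi:=g+\partial_tg+\phi g,\qquad\tilde u(t,\cdot):=R_1\psi(t,\cdot).
\]
By \eqref{eq:w}, $\nu(\psi_t)=(1-\sG)w(t)$, and hence $\nu(\partial_t\psi_t)=(1-\sG)\dot w(t)$. Proposition~\ref{p:res} gives $\tilde u\approx h^\e\cdot w$ and $\partial_t\tilde u\approx h^\e\cdot\dot w$, uniformly in $t$. Since $L_\e\tilde u=\tilde u-\psi$, the residual is
\[
\varrho:=(\partial_t+L_\e+\phi)\tilde u=\partial_t(\tilde u-g)+(1+\phi)(\tilde u-g).
\]
It is bounded uniformly in $\e$, and by Lemma~\ref{l:stable} it tends to zero uniformly on $[0,T]\times U'$. The expected time spent outside $U'$ before $T$ is at most $e^TR_1\one_{(U')^c}$. This is $\approx0$ by Proposition~\ref{p:res}.

It\^o's formula therefore shows that
\[
\E_x\Bigl[e^{\int_0^T\phi}\,\tilde u(T,X_T)\Bigr]-\tilde u(0,x)=\E_x\int_0^Te^{\int_0^t\phi}\varrho(t,X_t)\,\dd t\longrightarrow0
\]
locally uniformly. Also $\tilde u(T,\cdot)\approx1$, so $\E_x|\tilde u(T,X_T)-1|\to0$ locally uniformly by \eqref{eq:Lyap}. This proves the first claim. The second follows because $(\mu_\e)$ is tight and $|\log u_\e^\phi|\le T\|\phi\|_\infty$.
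\end{proof}

\section{Compactness and lower bound}\label{s:lower}

For $\cJ:\cX\to[0,\infty]$ and $\phi\in C_c^\infty(Q_T)$ write $\cJ^*(\phi):=\sup_{\rho\in\cX}\{\langle\phi,\rho\rangle-\cJ(\rho)\}$. If $\cJ$ is convex and lower semicontinuous, then
\begin{equation}\label{eq:FM}
\cJ(\rho)=\sup_{\phi\in C_c^\infty(Q_T)}\bigl\{\langle\phi,\rho\rangle-\cJ^*(\phi)\bigr\}\qquad\text{for }\rho\in\cX .
\end{equation}
To see this, extend $\cJ$ by $+\infty$ to all finite signed measures, with the weak topology induced by $C_c^\infty(Q_T)$. By the Fenchel--Moreau theorem the right-hand side is the lower semicontinuous envelope of $\cJ$. All elements of $\cX$ have the same mass, so this topology restricts to the narrow one on $\cX$. Hence the envelope equals $\cJ$ there.

\begin{lemma}\label{l:I0}
The functional $\frac12\cI_0$ is convex and lower semicontinuous on $\cX$, and its conjugate is $\Lambda_0$.
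\end{lemma}

\begin{proof}
The functions $S$ and $\cB$ are convex and lower semicontinuous, and $\rho$ determines $z$ linearly. This gives convexity. Along a sequence with bounded $\cI_0$, the optimal $q$ are uniformly integrable, since $S$ is superlinear in $q$. Along a subsequence, $q$ then converges weakly in $L^1$ and $z$ converges uniformly. Lower semicontinuity follows from that of convex integral functionals.

Let $f_i=\log w_i^\phi$. Then $f(T)=0$ and $\dot f_i+\sum_kr_{ik}(e^{f_k-f_i}-1)+\nu_i(\phi_t)=0$. For an admissible pair $(z,q)$, integrating $\frac{\dd}{\dd t}(f\cdot z)$ gives
\begin{align*}
\langle\phi,\rho\rangle-f(0)\cdot z(0)&=\int_0^T\sum_{i\ne k}\Bigl[q_{ik}(f_k-f_i)-r_{ik}z_i(e^{f_k-f_i}-1)\Bigr]\dd t\\
&\le\int_0^T\sum_{i\ne k}S(q_{ik}|r_{ik}z_i)\,\dd t .
\end{align*}
Equality holds for $q_{ik}=r_{ik}z_ie^{f_k-f_i}$, and this choice is possible for every $z(0)\in\Sigma$. The conjugate therefore equals $\sup_{z\in\Sigma}\{f(0)\cdot z-\cB(z)\}$. Now $\cB$ is the Legendre transform of a finite convex function, and it is infinite outside $\Sigma$. So this supremum is $\Lambda_0(\phi)$.
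\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts 1 and 2]
Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on $K$, and let $\phi=-N\chi$. Then $w_i(t)=e^{-N(T-t)}$ and $\Lambda_0(\phi)=-NT$. Lemma~\ref{l:var} and Proposition~\ref{p:FK} give
\[
N\langle1-\chi,\rho_\e\rangle\le\tfrac12\cI_\e(\rho_\e,j_\e)+\Lambda_\e(\phi)+NT=\tfrac12\cI_\e(\rho_\e,j_\e)+o(1).
\]
As $N$ is arbitrary, $\langle1-\chi,\rho_\e\rangle\to0$. Thus $(\rho_\e)$ is tight, and its limit points lie in $\cX$.

If $\rho_\e\to\rho$, the same two results give $\liminf\frac12\cI_\e(\rho_\e,j_\e)\ge\langle\phi,\rho\rangle-\Lambda_0(\phi)$ for every $\phi$. By Lemma~\ref{l:I0} and \eqref{eq:FM}, the supremum over $\phi$ is $\frac12\cI_0(\rho)$.
\end{proof}

\section{Recovery sequence}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 3]
For $\rho\in\cX$ let $\cJ_\e(\rho)$ be the infimum of $\frac12\cI_\e$ over all pairs in $\CE$ with density $\rho$ and initial datum $\mu_\e$. This functional is convex, and $\cJ_\e^*=\Lambda_\e$ by Lemma~\ref{l:var}.

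The space $\cX$ is separable and metrizable. So every subsequence has a further subsequence along which $\cJ_\e$ $\Gamma$-converges, and the limit $\cJ$ is convex and lower semicontinuous \cite{DalMaso}. Almost-minimizers of $\cJ_\e-\langle\phi,\cdot\rangle$ have bounded $\cJ_\e$, so they are relatively compact by part 1. Hence the infima converge, that is,
\[
\cJ^*(\phi)=\lim\Lambda_\e(\phi)=\Lambda_0(\phi).
\]
By \eqref{eq:FM} and Lemma~\ref{l:I0}, $\cJ=\frac12\cI_0$. This limit does not depend on the subsequence, so $\cJ_\e$ $\Gamma$-converges to $\frac12\cI_0$. Take a recovery sequence $\rho_\e$ for $\cJ_\e$, and choose $j_\e$ optimal up to an error $\e$.
\end{proof}

\section{The gradient case}\label{s:grad}

This section proves Theorem~\ref{th:grad}.

\subsection{States and rates}

Write $P_\lambda=(\lambda-\sG)^{-1}$. Let $\phi\in C_c(U_i)$ and $\psi\in C_c(U_k)$ be non-negative. By symmetry, $\gamma_\e(\psi R_\lambda\phi)=\gamma_\e(\phi R_\lambda\psi)$. With Proposition~\ref{p:res} and Lemma~\ref{l:stable} this becomes
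\begin{equation}\label{eq:sym}
\gamma_\e(\psi)\bigl[P_\lambda(k,i)\nu_i(\phi)+o(1)\bigr]=\gamma_\e(\phi)\bigl[P_\lambda(i,k)\nu_k(\psi)+o(1)\bigr].
\end{equation}
Let $0\le\chi_i\in C_c(U_i)$ equal $1$ near $\supp\nu_i$, and put $g_i^\e=\gamma_\e(\chi_i)$.

\begin{proof}[Proof of part 1]
Taking $k=i$ and $\psi=\chi_i$ in \eqref{eq:sym} gives $\gamma_\e(\phi)/g_i^\e\to\nu_i(\phi)$. This is the first claim.

Suppose that $y\in\supp\nu_i$ and $D(y)<h<H$. Cover a suitable path by balls. This gives a connected finite union of balls $O\ni y$ on which $V<V(y)+h$, a ball $O'\subset O$, and a number $0<\delta<H-h$ with $V<V(y)-2\delta$ on $O'$. Take $0\le\phi\in C_c^\infty(\{V>V(y)-\delta\})$ with $\phi(y)>0$. Then $F=R_1\phi$ satisfies
\[
\int\bigl(F^2+\e\tau_\e|\nabla F|^2\bigr)e^{-V/\e}=\int\phi Fe^{-V/\e}\le Ce^{-(V(y)-\delta)/\e}.
\]
Hence $F\to0$ in $L^2(O')$ and $\nabla F\to0$ in $L^2(O)$. By Poincar\'e's inequality, $F\to0$ in $L^2(O)$. But on $U_i$ the function $F$ converges to a constant that is at least $P_1(i,i)\nu_i(\phi)>0$. This is a contradiction.
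\end{proof}

\begin{proof}[Proof of part 2]
Pass to a subsequence along which all ratios $g_i^\e/g_k^\e$ converge in $[0,\infty]$. Choose levels such that $\ell_i>\ell_k$ exactly when $g_i^\e/g_k^\e\to0$. Within each level choose weights with $\omega_i/\omega_k=\lim g_i^\e/g_k^\e$.

Taking $\phi=\chi_i$ and $\psi=\chi_k$ in \eqref{eq:sym} gives $\omega_iP_\lambda(i,k)=\omega_kP_\lambda(k,i)$ if $\ell_i=\ell_k$, and $P_\lambda(i,k)=0$ if $\ell_i<\ell_k$. For $i\ne k$ we have $\lambda^2P_\lambda(i,k)\to r_{ik}$ as $\lambda\to\infty$, and \eqref{eq:EDB} follows.
\end{proof}

The next lemma recognizes states. For a compactly supported Lipschitz function $\zeta$, consider the constant curve $\rho=\zeta^2\gamma_\e/\gamma_\e(\zeta^2)$ with $j=0$. Completing the square gives
\begin{equation}\label{eq:const}
\cI_\e(\rho,0)\le2\e\tau_\e T\,\frac{\gamma_\e(|\nabla\zeta|^2)}{\gamma_\e(\zeta^2)} .
\end{equation}

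\begin{lemma}\label{l:states}
If constant curves converge to $\delta_y$ with bounded $\cI_\e$, then $\delta_y$ is a state of the limit chain. If $\cI_\e\to0$, this state is absorbing. Such curves with $\cI_\e\to0$ exist in the following two cases:
\begin{enumerate}
\item $y$ is the unique global minimizer of $V$;
\item $y$ is the unique minimizer of $V$ on its component $\Omega$ of $\{V<V(y)+h\}$, for some $h>\limsup\e\log\tau_\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the lower bound, $\delta_y$ is a convex combination of the $\nu_i$, so it is one of them. If $\cI_0=0$, the constant curve solves $\dot z=z\sG$, so the state is absorbing. In case 1 take $\rho=\gamma_\e$. In case 2 take $\zeta=\theta(V)\one_\Omega$, where $\theta=1$ below $V(y)+h-2\delta$ and $\theta=0$ above $V(y)+h-\delta$. The right-hand side of \eqref{eq:const} is then at most $C\tau_\e e^{-(h-3\delta)/\e}$, which vanishes in the limit for small $\delta$.
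\end{proof}

\subsection{When the limit is a gradient system}

\begin{proof}[Proof of part 3]
We use the criterion of \cite{MPR}. The Legendre transform of $\sL(z,\cdot)$ is
\[
\sH(z,\xi)=2\sum_{i\ne k}r_{ik}z_i\bigl(e^{(\xi_k-\xi_i)/2}-1\bigr).
\]
Identity \eqref{eq:GS} implies $\sH(z,\xi)=\sR^*(z,\xi-\mathrm D\sE)-\sR^*(z,-\mathrm D\sE)$. Since $\sR^*(z,\cdot)$ is minimal at $0$, the function $\sH(z,\cdot)$ must attain its minimum.

Suppose $r_{ik}>0=r_{ki}$ for some pair. By \eqref{eq:EDB}, this pair has $\ell_i>\ell_k$, and no jump raises the level. So $s\mapsto\sH(z,\xi+s\ell)$ is strictly decreasing for every $\xi$, and there is no minimum.

If there is no such pair, then $\omega_ir_{ik}=\omega_kr_{ki}$ for all $i\ne k$. Substitution shows that $\sH$ has the required form, with
\[
\sE(z)=\sum_iz_i\log\frac{z_i}{\omega_i},\qquad
\sR^*(z,\xi)=2\sum_{i\ne k}\sqrt{r_{ik}r_{ki}z_iz_k}\,\Bigl(\cosh\frac{\xi_k-\xi_i}2-1\Bigr).
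\]
Transforming back gives \eqref{eq:GS}.
\end{proof}

\subsection{Every chain with extended detailed balance occurs}

Let $(r,\ell,\omega)$ satisfy \eqref{eq:EDB}, and let $d\ge3$ and $\tau_\e=e^{1/\e}$. The test functions in Step 2 are the usual ones for the Eyring--Kramers law \cite{BEGK,ET}.

\emph{Step 1: The potential.} Choose points $x_1,\dots,x_n$ in general position. If $\ell_i\ge\ell_k$ and $r_{ik}>0$, join $x_i$ and $x_k$ by a segment $e$, and set
\[
H_e:=\ell_i+1,\qquad\alpha_e:=(2\pi\omega_ir_{ik})^2 .
\]
By \eqref{eq:EDB} this is consistent when $\ell_i=\ell_k$. The segments meet only at their endpoints. Let $\Gamma$ be the union of the points and segments, and $\Gamma_\delta$ its $\delta$-neighbourhood. Along $e$ use orthogonal coordinates $(s,x')$, with $s=0$ at the midpoint.

Choose $V_1\in C_c^\infty(\R^d)$ such that
\[
V_1=\ell_i+\tfrac12\omega_i^{-2/d}|x-x_i|^2\ \text{ near }x_i,\qquad V_1=v_e(s)+\tfrac12\kappa_e(s)|x'|^2\ \text{ near }e .
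\]
Here $\kappa_e>0$, and $v_e'\ne0$ on the two open halves of $e$. For $|s|\le s_0$, with $s_0$ small, we require $v_e=H_e-\frac12\alpha_es^2$ and $\kappa_e=1$. Take $\delta$ so small that these formulas hold on $\Gamma_{4\delta}$, and that removing the slabs $\{|s|\le s_0\}$ cuts $\Gamma_{4\delta}$ into $n$ pieces, one around each $x_i$.

Let $V_0=V_1+N(\dist(\cdot,\Gamma)-\delta)^+$. For large $N$ we have $V_0>n+2$ outside $\Gamma_{2\delta}$, and $V_0$ strictly decreases along the segment from any point to a nearest point of $\Gamma$. Mollify $V_0$ with a fixed narrow kernel, and glue the result to $V_0$ inside $\Gamma_\delta$. This gives $V\in C^\infty$ with $V=V_0$ on $\Gamma_{\delta/2}$ and $|V-V_0|\le\delta'$, where $\delta'$ is as small as we like. At infinity $|\nabla V|\ge N/2$ and $\nabla^2V$ is bounded, so we are in the gradient case.

The only local minima in $\Gamma_{\delta/2}$ are the $x_i$. From a point $y\notin\Gamma_{\delta/2}$, the segment to $\Gamma$ ends at a lower value of $V$ and shows that $D(y)\le2\delta'<1$. By part 1, all states are supported in $\{x_1,\dots,x_n\}$.

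\emph{Step 2: The states.} Fix $\chi\in C_c^\infty(\Gamma_{4\delta};[0,1])$ with $\chi=1$ on $\Gamma_{3\delta}$, and let $\zeta_i=\chi Z_i$. The function $Z_i$ equals $1$ on the piece around $x_i$. Across the slab of each edge $e$ ending at $x_i$ it falls to $0$, as a function of $s$ with $|Z_i'|$ proportional to $e^{-\alpha_es^2/2\e}$. Elsewhere it vanishes.

The point $x_i$ is the unique minimizer of $V$ on $\supp\zeta_i$. By Laplace's method,
\[
\int\zeta_ie^{-V/\e}\sim\int\zeta_i^2e^{-V/\e}\sim(2\pi\e)^{d/2}\omega_ie^{-\ell_i/\e}.
\]
We have $V>\ell_i+1$ on $\supp\nabla\chi$, and $H_e\ge\ell_i+1$ for the edges at $x_i$. A Gaussian integral over each slab then shows that the right-hand side of \eqref{eq:const} is bounded for $\zeta=\zeta_i$. By Lemma~\ref{l:states}, the states are exactly the $\delta_{x_i}$.

\emph{Step 3: The rates.} Let $\sG'$ be the generator of a limit chain and let $v\in\R^n$. Take $\phi\in C_c^\infty$ with $\phi(x_k)=[(1-\sG')v]_k$, and let $F=R_1\phi$. Then $F\to v_k$ uniformly near $x_k$.

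This convergence extends locally uniformly to the basin of $x_k$ under the gradient flow. Indeed, $F(x)=\E_xF(X_{t/\tau_\e})+O(t/\tau_\e)$, and $X_{t/\tau_\e}$ converges to the flow at time $t$. The basin is open and contains the open half-edges at $x_k$.

Integration by parts gives
\[
\int\zeta_i(F-\phi)e^{-V/\e}=-\e\tau_\e\int\nabla\zeta_i\cdot\nabla F\,e^{-V/\e}.
\]
Divide by $\int\zeta_ie^{-V/\e}$. The left-hand side tends to $(\sG'v)_i$. On the right, $|\nabla F|\le C/\e$ by \eqref{eq:level}. So the support of $\nabla\chi$, the parts $|x'|\ge\delta/2$ of the slabs, and the edges with $H_e>\ell_i+1$ give exponentially small contributions.

The remaining edges join $x_i$ to the points $x_k$ with $r_{ik}>0$. On their slabs,
\[
|Z_i'|\,e^{-V/\e}=(1+o(1))\sqrt{\frac{\alpha_e}{2\pi\e}}\;e^{-(\ell_i+1)/\e}e^{-|x'|^2/2\e},
\]
and this does not depend on $s$. Integrate first in $s$, which gives the difference of $F$ between the two faces, and then in $x'$. The edge contributes
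\[
\frac{\sqrt{\alpha_e}}{2\pi\omega_i}(v_k-v_i)=r_{ik}(v_k-v_i)
\]
in the limit. Hence $\sG'=\sG$, and Theorem~\ref{th:grad} is proved.\qed

\section{Full convergence and counterexamples}\label{s:examples}

\subsection{Two dominant wells}

\begin{proof}[Proof of Corollary~\ref{cor}, part 1]
Fix $h$ with $\sup_{y\ne x_a,x_b}D(y)<h<D(x_a)$. The point $x_a$ is the unique minimizer of $V$ on its component of $\{V<V(x_a)+D(x_a)\}$. Indeed, a lower point would contradict the definition of $D(x_a)$, and another point of equal height would have depth at least $D(x_a)$.

Consider first the auxiliary time scale $e^{h/\e}$. By Theorem~\ref{th:grad} and Lemma~\ref{l:states}, every limit chain has exactly the states $\delta_{x_a}$ and $\delta_{x_b}$. By Lemma~\ref{l:choice}, the set $\{x_a,x_b\}$ is separated. This means that $\liminf\tau_\e e^{-h/\e}>0$.

So $\tau_\e$ satisfies Assumption~\ref{ass} with $H\ge h$. On this scale all states are supported in $\{x_a,x_b\}$, and $\delta_{x_b}$ is an absorbing state. If it were the only state, then $\{x_b\}$ would be attracting by Lemma~\ref{l:choice}. This is impossible, since $\E_{x_a}\sigma(\{x_b\})\to1$. Hence $\delta_{x_a}$ is the other state, and \eqref{eq:rates} gives $r_{ab}=1$. With $r_{ba}=0$, formula \eqref{eq:I0} takes the stated form.
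\end{proof}

In the setting of \cite{PS} we have $V(x_a)=0$ and $D(x_a)=V(x_0)$, where $x_0$ is the saddle. Any local minimum other than $x_a$ and $x_b$ lies in the compact interval between the two convex regions. There $V$ has a positive lower bound $c$, so $D\le V(x_0)-c$. By Kramers' formula, the time scale of \cite{PS} is asymptotic to the mean transition time. Part 1 therefore applies.

\subsection{Convergence of solutions implies full convergence}\label{ss:unique}

\begin{proposition}\label{p:unique}
Let Assumption~\ref{ass} hold. Suppose that for every $x$ in a dense set, the law of $X$ started at $x$ converges in $\cX$ as $\e\to0$. Then the limit chain is unique up to relabelling.
\end{proposition}

\begin{proof}
These laws satisfy $\cI_\e=0$. So for any limit chain their limit has the form $\sum_k(pe^{t\sG})_k\nu_k$ with $p\in\Sigma$, and $p=e_i$ if $x\in U_i$. Compare two limit chains, taking $x\in U_i$ in the dense set. Letting $t\to0$ shows that each state of one chain is a convex combination of the states of the other. The two simplices spanned by the states therefore coincide, and so do their vertices. Differentiating at $t=0$ identifies the generators.
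\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, part 2]
The hypotheses of \cite{LLS2} are as follows. The potential $V\in C^3$ is a Morse function. The quantities $V/|x|$, $x\cdot\nabla V/|x|$ and $|\nabla V|-2\Delta V$ tend to infinity at infinity. Both orbits leaving any saddle of index one end in local minima. These hypotheses imply ours.

For each critical scale $\tau_\e=e^{d^{(p)}/\e}$, that paper constructs disjoint sets $\mathcal M_k$ of local minima, probability measures $\pi_k\propto\sum_{m\in\mathcal M_k}(\det\nabla^2V(m))^{-1/2}\delta_m$, and a generator $\mathfrak L$. It proves that if $x$ lies in the basin of a local minimum $m$, then for $t>0$ the law of $X_t$ converges to $\sum_k(\mathfrak a(m)e^{t\mathfrak L})_k\pi_k$. Here $\mathfrak a(m)$ is a probability vector, equal to $e_k$ when $m\in\mathcal M_k$.

The union of these basins is dense. The comparison in the proof of Proposition~\ref{p:unique} identifies every limit chain with $(\pi,\mathfrak L)$.
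\end{proof}

\subsection{Three counterexamples}\label{ss:counter}

\emph{Subsequences are necessary.} Let $d=1$, and let the only local minima of $V\in C^3$ be $\pm1$. Take $V(-1+s)=s^4$ and $V(1+s)=v(s):=s^4(2+\sin\log|s|)$ for small $s$. By scaling,
\[
\int_\R e^{-v/\e}\,\dd s=\e^{1/4}g(\log\e)
\]
with $g$ continuous and periodic. If $g$ were constant, uniqueness of the Laplace transform would give $|\{v<t\}|=ct^{1/4}$. As $v$ is even and increasing in $|s|$, it would then be a multiple of $s^4$, which it is not. So the ratio $\gamma_\e(\R_-)/\gamma_\e(\R_+)$ has a continuum of limit points $c\in(0,\infty)$.

Let $\tau_\e$ be the mean transition time from $-1$ to $B_1$. It is exponentially large by Lemmas~\ref{l:states} and~\ref{l:choice}, applied on a small exponential scale. Along a subsequence with ratio $c$, the limit of $\gamma_\e$ is stationary for the chain and charges both minima. A single state would make $\{1\}$ attracting, so the states are $\delta_{-1}$ and $\delta_1$. The rate to the right is $1$, and by stationarity the rate to the left is $c$. The $\Gamma$-limit thus depends on the subsequence.

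\emph{The time scale must be exponential.} Let $\e\log\tau_\e\to0$, and let $V$ be smooth with infinitely many strict local minima. For each such minimum $y$, the construction in case 2 of Lemma~\ref{l:states} gives constant curves that converge to $\delta_y$ with $\cI_\e\to0$. No functional of the form \eqref{eq:I0} is finite on infinitely many such curves.

\emph{Circulations are not controlled.} Let $d\ge2$ and $0<h<H$. Let $\xi\ne0$ be a smooth divergence-free field with compact support in $\{V<\min V+h\}$. The pair $(\gamma_\e,\xi/\e)$ belongs to $\CE$, and
\[
\cI_\e(\gamma_\e,\xi/\e)\le\frac{Ce^{h/\e}}{\e^3\tau_\e}\longrightarrow0 .
\]
Its flux is unbounded in the sense of distributions.

\appendix
\section{Auxiliary result}

\begin{lemma}\label{l:W11}
Let $\kappa>0$, and let $c:Q_T\to\R^d$ be continuous, and locally Lipschitz in $x$ uniformly in $t$. If a narrowly continuous curve of probability measures solves $\partial_t\rho=\kappa\Delta\rho-\dv(c\rho)$, then $\nabla\rho\in L^1_{\rm loc}(Q_T)$.
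\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(\R^d)$,
\[
(\partial_t-\kappa\Delta)(\zeta\rho)=(\kappa\Delta\zeta+c\cdot\nabla\zeta)\rho-\dv\bigl((2\kappa\nabla\zeta+\zeta c)\rho\bigr).
\]
The operator $e^{t\kappa\Delta}\dv$ maps finite measures to $W^{1/2,1}$, and $W^{1/2,1}$ to $W^{1,1}$, both with norm $O(t^{-3/4})$. Duhamel's formula first gives $\|\zeta\rho_t\|_{W^{1/2,1}}\le Ct^{-1/4}$ for every $\zeta$. Multiplication by compactly supported Lipschitz functions is bounded on $W^{1/2,1}$. A second application therefore gives $\|\zeta\rho_t\|_{W^{1,1}}\le Ct^{-1/2}$, which is integrable in $t$.
\end{proof}

\end{document}
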